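\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\spg}{{\rm Sub}^p_G}
\newcommand{\smg}{{\rm Sub}^m_G}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\du}{{\rm d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
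\newtheorem{example}[thm]{Example}

\begin{document}

\title[Distal actions on spaces of subgroups]{Characterisation of distal actions of automorphisms on spaces of subgroups of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a locally compact group and let $\Sub_G$ be its Chabauty space. For connected $G$, not necessarily a Lie group, we determine all groups of automorphisms which act distally on $\spg$, the smallest closed subset of $\Sub_G$ containing the closures of the one-parameter subgroups. They are the relatively compact groups if $G$ is non-abelian, and those which are relatively compact up to scalars and finite index if $G$ is abelian. For a single automorphism, pointwise recurrence already forces this conclusion, and on a Lie group so does the absence of wandering points. For an arbitrary $G$, we show that an automorphism, or a compactly generated group of automorphisms, acts distally on $\Sub_G$ if and only if it lies in a compact subgroup of $\Aut(G)$. Compact generation cannot be omitted. These results extend theorems of Chatterjee and Shah and of Chatterjee, Lekharu and Shah on connected Lie groups.
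\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An action of a group by homeomorphisms on a compact Hausdorff space $\X$ is {\it distal} if the orbit closure in $\X\times\X$ of a pair of distinct points never meets the diagonal. Equicontinuous actions are distal. By a theorem of Ellis \cite{E}, every point of a distal action is {\it almost periodic}, i.e.\ its orbit closure is minimal. In general neither implication can be reversed. For a single homeomorphism $T$, a point $x$ is {\it recurrent} if $T^{n_i}(x)\to x$ for some net $n_i\to+\infty$. It is {\it wandering} if it has a neighbourhood $O$ with $T^n(O)\cap O=\emptyset$ for all $n\geq1$.

Let $G$ be a locally compact Hausdorff group. Its closed subgroups form a compact Hausdorff space $\Sub_G$ under the Chabauty topology, and the closed abelian subgroups form a closed subset $\Sub^a_G$. The automorphism group $\Aut(G)$, with the modified compact-open (Braconnier) topology, acts continuously on $\Sub_G$. Hence its compact subgroups act equicontinuously. The problem is to decide whether there are any other distal actions, on $\Sub_G$ or on its natural invariant subspaces.

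For connected Lie groups the answer is known. Shah and Yadav \cite{SY} treated $\Sub^a_G$ when $G$ has no central torus. Chatterjee and Shah \cite{CS} introduced the much smaller space $\spg$, the closure of the set of closed one-parameter subgroups. Their Theorem 1.1 says that if $G$ has no central torus, then an automorphism acts distally on $\spg$ exactly when it lies in a compact subgroup of $\Aut(G)$, up to a scalar factor if $G$ is a vector group. They also allowed a central torus on which the action is distal. Chatterjee, Lekharu and Shah \cite{CLS} then removed every condition on the central torus, both for single automorphisms and for groups of them. Expansive actions on $\spg$ are studied in \cite{CLS,LS}.

Beyond connected Lie groups, distality on $\Sub_G$ has been characterised for particular classes. Palit and Shah \cite{PS} covered metrizable profinite groups, metrizable compactly generated nilpotent groups with torsion-free identity component, and certain discrete groups. Palit, Prajapati and Shah \cite{PPS} covered polycyclic groups and lattices in connected Lie groups.

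Here we consider all locally compact groups. A solenoid need not have a non-trivial closed one-parameter subgroup, so we define
$$
\spg:=\ol{\bigl\{\,\ol{\gamma(\R)}\mid \gamma:\R\to G\mbox{ is a continuous homomorphism}\bigr\}}\subset\Sub_G .
$$
For Lie groups this is the space of \cite{CS}. It depends only on the identity component $G^0$, so nothing is lost by taking $G$ connected.

For a connected abelian $G$ we define a central subgroup $\D$ of $\Aut(G)$, the group of {\it scalars}. If $G=\R^d$, it consists of the non-zero multiples of the identity. Otherwise it is generated by those power maps $x\mapsto x^k$, $k\in\Z$, which are automorphisms of $G$. In both cases $\D$ acts trivially on $\spg$.

\begin{thm}\label{main}
Let $G$ be a connected locally compact group and let $\Hc$ be any subgroup of $\Aut(G)$.
\begin{enumerate}
\item If $G$ is not abelian, then $\Hc$ acts distally on $\spg$ if and only if $\ol\Hc$ is compact.
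\item If $G$ is abelian, then $\Hc$ acts distally on $\spg$ if and only if a subgroup of finite index in $\Hc$ is contained in $\K\D$ for some compact subgroup $\K$ of $\Aut(G)$.
\end{enumerate}
In both cases every distal action is equicontinuous. Moreover, $T\in\Aut(G)$ acts distally on $\spg$ as soon as every point of $\spg$ is recurrent for $T$.
\end{thm}

If $G$ is an abelian Lie group other than a vector group, then $\D$ has order $2$. Thus we recover the characterisations in \cite{CS,CLS}, which are not used in our proof. Outside Lie groups, vector groups are no longer the only exceptions to compactness, and the passage to finite index is needed (Example \ref{ex-sol}).

For Lie groups we can weaken the dynamical hypothesis further.

\begin{thm}\label{wander}
Let $G$ be a connected Lie group with Lie algebra $\gf$ and let $T\in\Aut(G)$. If $T$ does not act distally on $\spg$, then there are proper subspaces $E_1,E_2$ of $\gf$ such that every closed one-parameter subgroup $\exp\R X$ with $X\notin E_1\cup E_2$ is a wandering point of $\spg$. Consequently the following are equivalent:
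\begin{enumerate}
\item $T$ acts distally on $\spg$.
\item $T$ preserves a Borel probability measure of full support on $\spg$.
\item $T$ has no wandering point in $\spg$.
\end{enumerate}
\end{thm}

This equivalence fails for general connected groups (Example \ref{ex-shift}).

To include disconnected groups, let $\smg$ be the closure in $\Sub_G$ of the set of monothetic subgroups $\ol{\langle x\rangle}$, $x\in G$. For a Lie group it is the closure of the set of discrete cyclic subgroups, written $\ol{\Sub^c_G}$ in \cite{CS,CLS}. The next theorem has no hypothesis on $G$, and it applies in particular to the group generated by any single automorphism.

\begin{thm}\label{general}
Let $G$ be a locally compact group and let $\Hc$ be a subgroup of $\Aut(G)$ generated by a compact set. The following are equivalent:
\begin{enumerate}
\item Every point of $\smg$ is almost periodic for $\Hc$.
\item $\Hc$ acts distally on $\smg$.
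\item $\Hc$ acts distally on $\Sub^a_G$.
\item $\Hc$ acts distally on $\Sub_G$.
\item $\ol\Hc$ is compact.
\end{enumerate}
\end{thm}

It is natural to expect (4) and (5) to be equivalent for every $\Hc$. This is false, even for a second countable abelian $G$ (Example \ref{ex-primes}). The following identifies the only obstruction. Recall that $G$ is {\it almost connected} if $G/G^0$ is compact.

\begin{thm}\label{subgp}
Let $G$ be a locally compact group and let $\Hc$ be any subgroup of $\Aut(G)$. Then $\ol\Hc$ is compact if and only if every point of $\Sub_G$ is almost periodic for $\Hc$ and some open almost connected subgroup of $G$ is $\Hc$-invariant. In particular, if $G$ is almost connected, or a Lie group with any number of components, then $\Hc$ acts distally on $\Sub_G$ if and only if $\ol\Hc$ is compact.
\end{thm}

For the group $\Inn(G)$ of inner automorphisms we obtain the following; compare Corollary 1.6 of \cite{CS}.

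\begin{cor}\label{inner}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ is connected, then $\Inn(G)$ acts distally on $\spg$ if and only if $G\cong\R^d\times K$ with $d\geq 0$ and $K$ compact.
\item If $G$ is compactly generated, then $\Inn(G)$ acts distally on $\Sub_G$ if and only if $\ol{\Inn(G)}$ is compact.
\end{enumerate}
\end{cor}

Several ideas in the proofs have precedents. Taking singular limits of normalised linear maps goes back to Furstenberg \cite{Fu}. Testing an automorphism on cyclic subgroups whose orbits tend to the trivial group is the idea behind the class (NC) of \cite{SY}. Lemma \ref{finite} extends the periodicity of subtori used in \cite{CLS}. Proposition \ref{cg} adapts an argument developed in the totally disconnected setting by Auslander, Glasner and Weiss \cite{AGW}, Caprace and Monod \cite{CM} and Reid \cite{Re}.

We fix some conventions. No countability is assumed, so we use nets, and discrete groups count as Lie groups. The letter $\Hc$ always denotes a group of automorphisms of $G$, and {\it invariant} means $\Hc$-invariant. We say that $G$ has {\it small invariant neighbourhoods} if the identity $e$ has a basis of invariant neighbourhoods. A subset of a locally compact space is {\it bounded} if it is relatively compact. We write $Z(C)$ for the centre of a group $C$, and $\widehat B$ for the dual of a compact abelian group $B$, in additive notation.

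In \S2 we collect what we need about $G$ and its spaces of subgroups. In \S3 we derive properties of $\Hc$ from its actions on these spaces. In \S4 we prove the results above and give the examples.

\section{Structure of $G$ and of the spaces $\spg$ and $\smg$}

The Chabauty topology is generated by the sets $\{L\mid L\cap Q=\emptyset\}$ with $Q$ compact and $\{L\mid L\cap W\neq\emptyset\}$ with $W$ open. Thus $L_i\to L$ if and only if every limit of points $x_i\in L_i$ along a subnet lies in $L$, and every open set meeting $L$ eventually meets $L_i$. For a closed subgroup $B$ of $G$, $\Sub_B$ is a closed subspace of $\Sub_G$.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] \cite{MZ,I} A locally compact group is a Lie group if and only if it has no small subgroups. Every $G$ has an open almost connected subgroup. An almost connected group $G_1$ has arbitrarily small compact normal subgroups with Lie quotient, and it has a largest compact normal subgroup. Also $G_1=CG_1^0$ for some compact subgroup $C$. Maximal compact subgroups of a connected group are connected. One-parameter subgroups lift through quotients by compact normal subgroups.

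\item[(F2)] \cite[\S9]{HR} A continuous homomorphism from $\Z$ or $\R$ to $G$ either has bounded image or is a topological isomorphism onto a closed subgroup. A connected abelian $G$ has the form $\R^d\times K$ with $K$ compact and connected; $\widehat K$ is torsion-free.

\item[(F3)] \cite[Chapter 9]{HM} A compact connected group $C$ is the union of the conjugates of any maximal connected abelian subgroup. Also $C=Z(C)^0[C,C]$. If $C$ is finite-dimensional, then $[C,C]$ is a compact semisimple Lie group.

\item[(F4)] \cite[Theorem 4.1]{GM1} The closure of $\Hc$ in $\Aut(G)$ is compact if and only if $G$ has small invariant neighbourhoods and all $\Hc$-orbits in $G$ are bounded. For connected $G$ the first condition implies the second, because a compact invariant neighbourhood generates $G$.

\item[(F5)] \cite{E,Au,Go} For actions on compact spaces, distality passes to finite products and to factors. Images of almost periodic or recurrent points under factor maps are again almost periodic or recurrent. A point which is almost periodic for $T$ is recurrent for $T$. A point which is recurrent for $T$ is recurrent for $T^k$, $k\geq1$.
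\end{enumerate}

A connected group $G$ is {\it finite-dimensional} if it has a compact totally disconnected normal subgroup $D$ such that $G/D$ is a Lie group. Such a $D$ is central, and $G$ is locally the product of $D$ and a local Lie group \cite{I,MZ}. Let $\gf$ be the Lie algebra of $G/D$, with a Euclidean norm. There is a continuous map $\exp:\gf\to G$, and each one-parameter subgroup of $G$ is $t\mapsto\exp tX$ for a unique $X\in\gf$. Each $h\in\Aut(G)$ induces a Lie algebra automorphism $\du h$ with $h\circ\exp=\exp\circ\,\du h$. The sets $\exp(\Omega)D_1$, with $\Omega$ a neighbourhood of $0$ and $D_1$ an open subgroup of $D$, form a basis at $e$. In particular, a Lie group has small invariant neighbourhoods whenever $\du\Hc$ is bounded in $\GL(\gf)$.

For finite-dimensional $G$, put $P(X)=\ol{\exp\R X}$. Fix $D$, trivial if $G$ is a Lie group, and call $X\neq0$ {\it thin} if the image of $\exp\R X$ in $G/D$ is closed. If this image is not closed, its closure is a torus by (F2), and $X$ is a limit of vectors generating circles in that torus. Hence thin vectors are dense in $\gf$. Projecting to $G/D$, we also see that
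\begin{equation}\label{thin}
X\mbox{ thin},\quad \exp\R Y\subset P(X)\quad\Longrightarrow\quad Y\in\R X.
\end{equation}

\begin{lem}\label{spaces}
Let $G$ be a locally compact group.
\begin{enumerate}
\item $\spg\subset\smg\subset\Sub^a_G$.
\item Every compact connected abelian subgroup of $G$ lies in $\spg$.
\item If $M$ is a compact normal subgroup, then $L\mapsto LM/M$ is continuous. It maps $\spg$ onto $\Sub^p_{G/M}$ and $\smg$ onto $\Sub^m_{G/M}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a one-parameter subgroup $\gamma$, the groups $\ol{\langle\gamma(1/n)\rangle}$ converge to $\ol{\gamma(\R)}$. As $\Sub^a_G$ is closed, (1) follows.

Let $B$ be as in (2), and let $N$ be a closed subgroup such that $B/N$ is a torus. Lifting a dense one-parameter subgroup of $B/N$ gives $P_N\in\spg$ with $P_NN=B$. As $N$ shrinks to $\{e\}$, $P_N\to B$.

The projection $G\to G/M$ is continuous and proper, which gives continuity in (3). Surjectivity follows from compactness, since elements and one-parameter subgroups lift.
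\end{proof}

In a Lie group, a torus is a limit of circles, and a compact monothetic subgroup is a limit of finite cyclic subgroups. So our spaces agree there with those of \cite{CS}.

\begin{lem}\label{return}
Let a group $\Hc$ act on a compact space and let $x$ be an almost periodic point.
\begin{enumerate}
\item Let $O$ be a neighbourhood of $x$ in its orbit closure and let $R=\{h\mid h(x)\in O\}$. Then $\Hc=FR$ for a finite set $F\subset\Hc$.
\item Suppose that $\Hc$ also acts by homeomorphisms on a locally compact space, in which the orbit of a point $z$ is unbounded. Then there is a net $h_i$ in $\Hc$ with $h_i(x)\to x$ and $h_i(z)\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By minimality and compactness, finitely many translates of $O$ cover the orbit closure. This gives (1). In (2), $\Hc z=F(Rz)$, so $Rz$ is unbounded for every $O$.
\end{proof}

\begin{defn}
A compact subgroup $N$ of $G$ is a {\it Yamabe subgroup} if its normaliser $G_N$ is open and $G_N/N$ is a Lie group.
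\end{defn}

By (F1) there are arbitrarily small Yamabe subgroups.

\begin{lem}\label{yamabe}
A finite intersection of Yamabe subgroups is a Yamabe subgroup. Every Yamabe subgroup $N$ lies in an open set $W$ such that all subgroups contained in $W$ are contained in $N$. Consequently, the stabiliser of $N$ in $\Aut(G)$ is open, and $\Sub_N$ is open in $\Sub_K$ for every compact subgroup $K\supset N$.
\end{lem}

\begin{proof}
Given $N_1,\dots,N_k$, the open group $G'=\bigcap_j G_{N_j}$ contains and normalises $N=\bigcap_j N_j$. The quotient $G'/N$ injects continuously into $\prod_j G_{N_j}/N_j$. So it has no small subgroups, and it is a Lie group.

For $W$, take the preimage of an open identity neighbourhood in $G_N/N$ containing no non-trivial subgroup. The stabiliser of $N$ is then the open set $\{h\mid h(N)\cup h^{-1}(N)\subset W\}$. Finally, $\Sub_N$ consists of those $L\in\Sub_K$ which miss the compact set $K\setminus W$.
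\end{proof}

\section{Automorphisms and their actions on $G$, $\spg$ and $\smg$}

We consider two conditions on $\Hc$.
\begin{enumerate}
\item[(A)] Either $\Hc$ acts distally on $\spg$, or $\Hc$ is generated by an automorphism for which every point of $\spg$ is recurrent.
\item[(B)] Every point of $\smg$ is almost periodic for $\Hc$.
\end{enumerate}
By Lemma \ref{spaces} and (F5), both pass to the actions induced on closed invariant subgroups and on quotients by compact normal invariant subgroups. Condition (A) also passes to subgroups of finite index. We study (A) first.

\begin{prop}\label{pgl}
Let $G$ be a non-trivial finite-dimensional connected group.
\begin{enumerate}
\item If $T\in\Aut(G)$ generates an unbounded subgroup of $\PGL(\gf)$, then there are proper subspaces $E_1,E_2$ of $\gf$ such that $P(X)$ is wandering in $\spg$ for every thin $X\notin E_1\cup E_2$.
\item If $\Hc$ satisfies {\rm (A)}, then its image in $\PGL(\gf)$ is bounded.
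\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ be thin. Suppose that $X_i\to X$, that $h_i(P(X_i))\to P(X)$ for some $h_i\in\Aut(G)$, and that $\du h_i/\|\du h_i\|\to A$. For each $t$, the points $\exp(t\,\du h_i(X_i)/\|\du h_i\|)$ lie in $h_i(P(X_i))$ and converge to $\exp tAX$. By \eqref{thin},
\begin{equation}\label{eigen}
AX\in\R X.
\end{equation}

\step{1} We prove (1). Write $\du T=\tau_e\tau_h\tau_u$ as the product of its commuting elliptic, hyperbolic and unipotent parts. Let $\lambda$ be the largest eigenvalue of $\tau_h$ and let $\Pi$ be the corresponding spectral projection. Put $\nu=\log\tau_u$, and let $k\geq0$ be maximal with $A_0:=\nu^k\Pi\neq0$. Then
$$
k!\,n^{-k}\lambda^{-n}(\tau_h\tau_u)^n\to A_0\quad\mbox{as } n\to+\infty.
$$
If $A_0$ were invertible, we would have $\du T=\lambda\tau_e$, contrary to the hypothesis. So $E_1=A_0(\gf)$ and $E_2=\ker A_0$ are both proper. Each limit point $A$ of $\du T^n/\|\du T^n\|$, $n\to+\infty$, is a positive multiple of $\kappa A_0$, where $\kappa$ lies in the compact group $\ol{\langle\tau_e\rangle}$ and commutes with $A_0$. Hence $A$ has image $E_1$ and kernel $E_2$, and $AX\notin\R X$ whenever $X\notin E_1\cup E_2$.

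Let $X$ be a thin unit vector such that $P(X)$ is not wandering. For every open neighbourhood $O$ of $P(X)$, the open set $O\cap T^{-n}(O)$ is non-empty for arbitrarily large $n$. (This is clear at a periodic point; otherwise shrink $O$ to exclude any finite set of $n$.) By the definition of $\spg$, we get unit vectors $X_i$ and $n_i\to+\infty$ with $P(X_i)\to P(X)$ and $T^{n_i}(P(X_i))\to P(X)$. By \eqref{thin}, the only possible limit points of $X_i$ are $\pm X$. After passing to a subnet and changing signs, \eqref{eigen} applies. Hence $X\in E_1\cup E_2$.

\step{2} We prove (2). Recurrent points are not wandering and thin vectors are dense, so the second alternative of (A) is covered by (1).

Suppose that $\Hc$ acts distally and has unbounded image in $\PGL(\gf)$. Choose a basis $X_1,\dots,X_n$ of thin vectors, and a thin $X_0$ all of whose coordinates in this basis are non-zero. The point $(P(X_0),\dots,P(X_n))$ of $(\spg)^{n+1}$ is almost periodic. By Lemma \ref{return}\,(2), there is a net $h_i$ tending to infinity in $\PGL(\gf)$ such that $h_i(P(X_j))\to P(X_j)$ for all $j$. A limit point $A$ of $\du h_i/\|\du h_i\|$ is non-zero and singular. But by \eqref{eigen}, $A$ maps each of the lines $\R X_0,\dots,\R X_n$ into itself, so it is a scalar. This is a contradiction.
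\end{proof}

\begin{lem}\label{gl}
Let $\gf$ be a finite-dimensional real Lie algebra and let $\Gamma\subset\Aut(\gf)$ be a group with bounded image in $\PGL(\gf)$. Suppose that $\gf$ is non-abelian, or that every element of $\Gamma$ has a complex eigenvalue of modulus at most $1$. Then $\Gamma$ is bounded in $\GL(\gf)$.
\end{lem}

\begin{proof}
There is a constant $c$ with $\|\tau\|\,\|\tau^{-1}\|\leq c$ for all $\tau\in\Gamma$. As $\Gamma$ is a group, it suffices to bound $\|\tau^{-1}\|$ from below. In the second case, $\|\tau^{-1}\|\geq1$. In the first case, fix $X,Y$ with $[X,Y]\neq0$. Then
$$
c^{-1}\|\tau\|\,\|[X,Y]\|\leq\|\tau[X,Y]\|=\|[\tau X,\tau Y]\|\leq c'\|\tau\|^2
$$
with $c'$ independent of $\tau$. So the norm is bounded below on $\Gamma$.
\end{proof}

\begin{lem}\label{finite}
Let $G$ be connected and let $\Hc$ satisfy {\rm (A)}.
\begin{enumerate}
\item If $N$ is a compact normal subgroup with $G/N$ a Lie group, then $N^0$ has a finite $\Hc$-orbit.
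\item There are arbitrarily small compact normal invariant subgroups $M$ such that $G/M$ is finite-dimensional.
\item If $G$ is compact and abelian and $E$ is a finite-dimensional subspace of $\widehat G\otimes\Q$, then some subgroup of finite index in $\Hc$ preserves $E$ and acts on it by rational scalars.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $K$ be the largest compact normal subgroup of $G$, and let $B$ be a maximal connected abelian subgroup of $N^0$. Then $B\in\spg$ by Lemma \ref{spaces}. The orbit of $B$ lies in $\Sub_K$, in which $\Sub_N$ is an open neighbourhood of $B$. Put $R=\{h\in\Hc\mid h(B)\subset N\}$. In the distal case $\Hc=FR$ with $F$ finite. In the recurrent case $R$ contains a positive power of the generator. So it suffices to show that $h(N^0)=N^0$ whenever $h\in R$ and $B$ is recurrent for $h$.

By (F3), $N^0$ is the smallest normal subgroup of $G$ containing $B$. As $h(B)\subset N^0$, we get $h(N^0)\subset N^0$. Therefore $h^n(B)\subset h(N^0)$ for all $n\geq1$. Recurrence gives $B\subset h(N^0)$, and hence $N^0\subset h(N^0)$.

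(2) Let $h_1(N^0),\dots,h_k(N^0)$ be the orbit in (1). Put $M=\bigcap_j h_j(N^0)$ and $N'=\bigcap_j h_j(N)$. Then $M$ is invariant and $G/N'$ is a Lie group. The group $N'/M$ embeds in $\prod_j h_j(N)/h_j(N^0)$, so it is totally disconnected. Finally, $M\subset N$, and $N$ can be taken arbitrarily small.

(3) For $0\neq\chi\in\widehat G$, the annihilator of $(\ker\chi)^0$ is $\widehat G\cap\Q\chi$. By (1), every line in $\widehat G\otimes\Q$ has a finite orbit. Take the common stabiliser of the lines through the vectors of a basis of $E$ and through their sum.
\end{proof}

Boundedness on $\gf$ does not by itself control the totally disconnected directions of $G$. The next proposition shows that under (A) it does.

\begin{prop}\label{fd}
Let $G$ be a finite-dimensional connected group. If $\Hc$ satisfies {\rm (A)} and $\du\Hc$ is bounded, then $G$ has small invariant neighbourhoods.
\end{prop}

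\begin{proof}
Let $K$ be the largest compact normal subgroup of $G$. The action on the Lie algebra of $G/K$ is bounded. By (F4), the image of $\Hc$ in $\Aut(G/K)$ has compact closure $\K$. The Lie group $\K\ltimes(G/K)$ has finitely many components, so its maximal compact subgroups are conjugate and one of them contains $\K$ \cite[Chapter XV]{Ho}. Its intersection with $G/K$ is a $\K$-invariant maximal compact subgroup of $G/K$. The preimage $C$ of this intersection is an invariant maximal compact subgroup of $G$. It is connected and finite-dimensional.

Let $B=Z(C)^0$. Then $\widehat B\otimes\Q$ is finite-dimensional. By Lemma \ref{finite}\,(3), a subgroup $\Hc_0$ of finite index acts on it by rational scalars. If $B$ is non-trivial, these scalars are eigenvalues of elements of $\du\Hc$ on the Lie algebra of $B$, so they equal $\pm1$. By (F3), $Z(C)=B\,Z([C,C])$, and the second factor is finite. Replacing $\Hc_0$ by a subgroup of finite index, we may therefore assume that it fixes $Z(C)$ pointwise.

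The central subgroup $D$ lies in $K$, hence in $Z(C)$. So $\exp(\Omega)D_1$ is $\Hc_0$-invariant for every open subgroup $D_1$ of $D$ and every $\du\Hc$-invariant neighbourhood $\Omega$ of $0$. These sets form a basis at $e$. Each has finitely many images under $\Hc$, and their intersection is an invariant neighbourhood.
\end{proof}

We turn to condition (B), with $G$ now an arbitrary locally compact group. The next two propositions provide Lie quotients on which $\Hc$ acts.

\begin{prop}\label{cg}
Let $\Hc$ be generated by a compact set and satisfy {\rm (B)}. If $N$ is a Yamabe subgroup, then so is $N_\infty=\bigcap_{h\in\Hc}h(N)$.
\end{prop}

\begin{proof}
Let $S$ be a compact symmetric generating set containing $\Id$, and put $N_n=\bigcap_{h\in S^n}h(N)$. As $S^n$ is compact and the stabiliser of $N$ is open, this is a finite intersection. So $N_n$ is a Yamabe subgroup. We have $N_{n+1}=\bigcap_{s\in S}s(N_n)$. Thus if $N_{n+1}=N_n$ for some $n$, then $N_n$ is invariant and equals $N_\infty$.

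Suppose that $N_{n+1}\neq N_n$ for all $n$. Let $W\supset N$ be as in Lemma \ref{yamabe}, and put
$$
Q_n=\{h(x)\mid h\in S^{n+1},\ x\in N_n\}\setminus W.
$$
These sets are compact. They decrease, because $s(N_{n+1})\subset N_n$ for $s\in S$. They are non-empty: as $N_n\neq N_{n+1}$, there is $h\in S^{n+1}$ with $h(N_n)\not\subset N$, and then the subgroup $h(N_n)$ is not contained in $W$.

Choose $y\in\bigcap_nQ_n$ and put $C=\ol{\langle y\rangle}$. For each $n$ there is $f_n\in\Hc$ with $f_n(C)\subset N_n$. Every limit point of $f_n(C)$ lies in the closed invariant set $\Sub_{N_\infty}$. The orbit closure of $C$ is minimal, so it is contained in this set. Hence $y\in N_\infty\subset W$, a contradiction.
\end{proof}

\begin{prop}\label{ac}
Suppose that every point of $\Sub_G$ is almost periodic for $\Hc$, and let $G_1$ be an invariant open almost connected subgroup. Then every compact normal subgroup $N$ of $G_1$ with $G_1/N$ a Lie group has a finite $\Hc$-orbit.
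\end{prop}

\begin{proof}
Let $K$ be the largest compact normal subgroup of $G_1$. The orbit closure $\Y$ of $N$ lies in $\Sub_K$, so $O=\Y\cap\Sub_N$ is open in $\Y$. A chain in $\Y$ converges to the closure of its union. Hence $\Y$ has an element $L$ which is maximal under inclusion. As $\Y$ is a minimal set, $f(L)\in O$ for some $f\in\Hc$. Since $f(L)$ is maximal too, $f(L)=N$.

Thus $N$ and all its images are maximal in $\Y$. In particular, $h(N)\in O$ implies $h(N)=N$. By Lemma \ref{return}\,(1), the stabiliser of $N$ has finite index in $\Hc$.
\end{proof}

\begin{prop}\label{lie}
If $G$ is a Lie group and $\Hc$ satisfies {\rm (B)}, then $\du\Hc$ is bounded.
\end{prop}

\begin{proof}
Thin vectors span $\gf$, so it suffices to show that each thin $X$ has a bounded orbit. Put $P=\exp\R X\in\smg$. Rescale $X$ so that $\Lambda=\{t\mid\exp tX=e\}$ is $\{0\}$ or $2\Z$, and rescale the norm so that $\|X\|=1$. Then $C=\langle\exp X\rangle$ is a non-trivial closed subgroup of $P$.

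Suppose that the orbit of $X$ is unbounded. By Lemma \ref{return}\,(2), there is a net $h_i$ with $h_i(P)\to P$ and $\du h_i(X)=\lambda_iX_i$, where $\|X_i\|=1$ and $|\lambda_i|\to\infty$. By \eqref{thin}, we may choose the signs so that $X_i\to X$. We will show that $h_i(C)\to\{e\}$. This contradicts (B), since $\{e\}$ is a fixed point.

\step{1} We claim that if $z_i\in h_i(P)$ and $z_i\to e$ along a subnet, then eventually $z_i=\exp\epsilon_iX_i$ with $\epsilon_i\to0$.

Write $z_i=\exp Z_i$ with $Z_i\to0$. The map ${\rm Ad}(z_i)$ fixes $X_i$, and ${\rm ad}\,Z_i=\log{\rm Ad}(z_i)$ for large $i$. So $[Z_i,X_i]=0$. Write $Z_i=\epsilon_iX_i+Y_i$ with $Y_i\perp X_i$. Then $\epsilon_i\to0$, $Y_i\to0$, and
$$
\exp Y_i=z_i\exp(-\epsilon_iX_i)\in h_i(P).
$$
If $Y_i\neq0$ along a subnet, we may assume that $Y_i/\|Y_i\|$ tends to a unit vector $Y\perp X$. Then $\exp tY=\lim(\exp Y_i)^{\lfloor t/\|Y_i\|\rfloor}\in P$ for all $t$, contrary to \eqref{thin}. This proves the claim.

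\step{2} Suppose that points $\exp(k_i\lambda_iX_i)\in h_i(C)$, $k_i\in\Z$, converge to $y$ along a subnet. Then $y\in P$, say $y=\exp tX$, and $\exp((k_i\lambda_i-t)X_i)\to e$. By Step 1,
$$
k_i\lambda_i-t-\epsilon_i\in\lambda_i\Lambda\subset\lambda_i\Z
$$
with $\epsilon_i\to0$. So $t+\epsilon_i\in\lambda_i\Z$. As $|\lambda_i|\to\infty$, we get $t+\epsilon_i=0$ eventually. Hence $t=0$ and $y=e$, as required.
\end{proof}

It remains to pass from the behaviour of $\Hc$ near $e$ to its orbits in all of $G$.

\begin{prop}\label{orbits}
If $\Hc$ satisfies {\rm (B)} and $G$ has small invariant neighbourhoods, then $\ol\Hc$ is compact.
\end{prop}

\begin{proof}
The elements with bounded orbit form a subgroup $G_b$. It contains a compact invariant neighbourhood of $e$, so it is open and contains $G^0$. By (F4), we must show that every $x\in G$ lies in $G_b$. Put $C=\ol{\langle x\rangle}$, let $\pi:G\to G/G^0$ be the projection, and put $g=\pi(x)$.

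\step{1} Suppose that $C$ is compact. Let $V$ be a compact symmetric invariant neighbourhood of $e$. Call a set {\it separated} if $a^{-1}b\notin V$ for any two distinct elements $a,b$ of it. Let $\{c_1,\dots,c_n\}$ be a separated subset of $C$ of the largest possible size. Since $V$ is invariant, $n$ is also the largest size of a separated subset of each $h(C)$, $h\in\Hc$.

Choose bounded open neighbourhoods $W_j$ of $c_j$ such that $W_j^{-1}W_k$ misses $V$ for $j\neq k$. Let $R$ be the set of $h\in\Hc$ such that $h(C)$ meets every $W_j$. For $h\in R$, the maximality of $n$ gives $h(C)\subset\bigcup_jW_jV$. Thus $Rx$ is bounded, and $x\in G_b$ by Lemma \ref{return}\,(1).

\step{2} Suppose that $\ol{\langle g\rangle}$ is compact. Its preimage in $G$ is almost connected, so it equals $C_1G^0$ for a compact subgroup $C_1$. By Step 1, $C_1\subset G_b$. Hence $x\in G_b$.

\step{3} By (F2), we may now assume that $\langle g\rangle$ is closed, discrete and infinite, and that $C=\langle x\rangle$. By a lemma of Willis \cite[Lemma 1]{W}, $G/G^0$ has a compact open subgroup $U$ such that $U=U_-U_+$, where
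$$
U_+=\bigcap_{n\geq0}g^nUg^{-n},\qquad U_-=\bigcap_{n\geq0}g^{-n}Ug^n .
$$
For $n\geq0$ we have $gUg^n=(gU_-g^{-1})g^{n+1}(g^{-n}U_+g^n)\subset Ug^{n+1}U$. Induction and inversion give the known identity
\begin{equation}\label{tidy}
(UgU)^n=Ug^nU,\qquad n\in\Z\setminus\{0\},
\end{equation}
where a negative power of a set means a power of its inverse.

Let $V$ be a bounded open symmetric invariant neighbourhood of $e$ with $\pi(V)\subset U$. It generates an invariant subgroup $V_1$ with $\pi(V_1)\subset U$. Put $\Omega_n=(V_1xV_1)^n$ for $n\neq0$, and let $R$ be the set of $h\in\Hc$ such that $h(C)$ meets $xV$.

Let $h\in R$, say $h(x^k)\in xV$. Then $k\neq0$, because $g\notin U$. Also $h^{-1}(x)\in x^kV$, so $h^{-1}(\Omega_n)\subset\Omega_{kn}$ for all $n\neq0$. By \eqref{tidy},
$$
\pi(h^{-j}(x^n))\in Ug^{k^jn}U\qquad(j\geq1,\ n\neq0).
$$
A compact subset of $G/G^0$ meets $Ug^mU$ for only finitely many $m$. If $|k|\geq2$, it follows that $h^{-j}(C)\to\{e\}$ as $j\to\infty$, which contradicts (B). Therefore $k=\pm1$, and $h(x)\in xV\cup Vx^{-1}$. So $Rx$ is bounded, and $x\in G_b$ by Lemma \ref{return}\,(1).
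\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Compact groups of automorphisms act equicontinuously on $\spg$, and $\D$ acts trivially. An action is equicontinuous if its restriction to a subgroup of finite index is. So the conditions on $\Hc$ in (1) and (2) imply equicontinuity, and hence distality. To prove all the remaining assertions, it suffices to derive these conditions from (A). We may assume that $G$ is non-trivial.

\step{1} Let $\Hc$ satisfy (A), and consider the subgroups $M$ given by Lemma \ref{finite}\,(2). Suppose that $\Hc$ is bounded on the Lie algebra of $G/M$ for all sufficiently small $M$. By Proposition \ref{fd}, each of these quotients has small invariant neighbourhoods. Their preimages form a basis at $e$ in $G$. Hence $\ol\Hc$ is compact by (F4).

\step{2} Suppose that $G$ is not abelian. For small $M$ the group $G/M$ is not abelian, and neither is its Lie algebra. By Proposition \ref{pgl}\,(2) and Lemma \ref{gl}, Step 1 applies. This proves (1).

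\step{3} Suppose that $G=\R^d$. By Proposition \ref{pgl}\,(2), the group
$$
\{\,|\det h|^{-1/d}h\mid h\in\Hc\}
$$
has compact closure $\K$, and $\Hc\subset\K\D$.

\step{4} Suppose that $G=\R^d\times K$, with $K$ compact, connected, abelian and non-trivial. The subgroup $K$ is invariant. Fix $0\neq\chi\in\widehat K$. By Lemma \ref{finite}\,(3), there are a subgroup $\Hc_1$ of finite index and a homomorphism $q:\Hc_1\to\Q^\times$ such that $\chi\circ h=q(h)\chi$ for $h\in\Hc_1$.

Let $h\in\Hc_1$ and write $q(h)=a/b$ in lowest terms. We show that $a/b$ defines an element of $\D$. Given $\psi\in\widehat K$, some power $h^n$, $n\geq1$, acts as a scalar on the span of $\chi$ and $\psi$. This scalar must be $(a/b)^n$. Therefore both $(a/b)^n\psi$ and $(b/a)^n\psi$ lie in $\widehat K$. As $a$ and $b$ are coprime, it follows that $\psi/a$ and $\psi/b$ lie in $\widehat K$. So multiplication by $a$ and by $b$ are automorphisms of $\widehat K$, and the power maps $x\mapsto x^a$ and $x\mapsto x^b$ are automorphisms of $G$. Let $\delta(h)\in\D$ be the first composed with the inverse of the second.

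The map $\delta$ is a homomorphism into the centre of $\Aut(G)$. So
$$
\Hc_2=\{\delta(h)^{-1}h\mid h\in\Hc_1\}
$$
is a group. It fixes $\chi$. It acts on $\spg$ exactly as $\Hc_1$ does, so it satisfies (A). Apply Lemma \ref{finite}\,(2) to $\Hc_2$. Every small enough $M$ lies in $\ker\chi\subset K$. The differential of $\chi$ is then a non-zero $\Hc_2$-fixed linear form on the Lie algebra of $K/M$. Hence each element of $\Hc_2$ has the eigenvalue $1$ on the Lie algebra of $G/M$. By Proposition \ref{pgl}\,(2), Lemma \ref{gl} and Step 1, $\K=\ol{\Hc_2}$ is compact. Since $\Hc_1\subset\K\D$, this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{wander}}]
We may assume that $G$ is non-trivial. Suppose that $T$ generates a bounded subgroup of $\PGL(\gf)$. If $G$ is a vector group, then $T\in\K\D$ as in Step 3 above. Otherwise, either $\gf$ is non-abelian, or $G$ is abelian with a non-trivial maximal torus. In the latter case every $\du T^n$ has determinant $\pm1$ on the Lie algebra of this torus, so it has an eigenvalue of modulus at most $1$. By Lemma \ref{gl} and (F4), $T$ lies in a compact subgroup of $\Aut(G)$. In all cases $T$ acts on $\spg$ as an element of a compact group $\K\subset\Aut(G)$, and so distally.

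The first assertion now follows from Proposition \ref{pgl}\,(1). Since thin vectors are dense, it gives $(3)\Rightarrow(1)$. If (1) holds, then $T$ is bounded in $\PGL(\gf)$ by Proposition \ref{pgl}\,(2). The compact metrizable space $\spg$ carries a probability measure of full support, and averaging it over $\K$ gives (2). Finally, an open set which is disjoint from all its forward images is null for every invariant probability measure. So $(2)\Rightarrow(3)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{general}}]
The implications $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)$ are immediate, and $(2)\Rightarrow(1)$ is Ellis's theorem.

Assume (1), which is condition (B). By Proposition \ref{cg}, there are arbitrarily small invariant Yamabe subgroups $N$. The normaliser $G_N$ of such an $N$ is open and invariant, and the action on the Lie group $G_N/N$ satisfies (B). By Proposition \ref{lie}, $G_N/N$ has small invariant neighbourhoods. As $N$ varies, their preimages form a basis at $e$ in $G$. Proposition \ref{orbits} now gives (5).
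\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{subgp}}]
If $\ol\Hc$ is compact, the action on $\Sub_G$ is distal, so every point is almost periodic. By (F4), an open almost connected subgroup contains an invariant neighbourhood of $e$. This neighbourhood generates an invariant open almost connected subgroup.

Conversely, the two conditions imply (B). By Proposition \ref{ac} and Lemma \ref{yamabe}, they also give arbitrarily small invariant Yamabe subgroups. We conclude as in the preceding proof. For the last assertion, the invariant open almost connected subgroup is $G$ or $G^0$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{inner}}]
If $G=\R^d\times K$, then $\Inn(G)$ is compact. Conversely, let $G$ be connected and let $\Inn(G)$ act distally on $\spg$. By Theorem \ref{main} and (F4), $G$ has a basis of conjugation-invariant neighbourhoods of $e$; this is trivial if $G$ is abelian. By the Freudenthal--Weil theorem (see \cite{GM2}), a connected locally compact group with this property has the form $\R^d\times K$ with $K$ compact. This proves (1).

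In (2), $\Inn(G)$ is a continuous image of $G$, so it is generated by a compact set and Theorem \ref{general} applies.
\end{proof}

We end with the three examples announced in the introduction.

\begin{example}\label{ex-sol}
Let $\Sigma$ be the dual of the discrete group $\Z[1/2]$. Let $G=\Sigma\times\Sigma$ and $T(x,y)=(y^2,x)$. Here $\D$ is generated by inversion and squaring, and $T^2$ is the squaring map. So $T$ acts distally on $\spg$, although $G$ is compact and $T$ lies in no compact subgroup of $\Aut(G)$. On $\widehat G\otimes\Q=\Q^2$ we have $|\det T|=2$. For an element of $\K\D$ with $\K$ compact, $|\det|$ is a power of $4$. Hence the subgroup of finite index in Theorem \ref{main}\,(2) cannot be replaced by $\Hc$.
\end{example}

\begin{example}\label{ex-shift}
Let $T$ be the shift on $G=(\R/\Z)^\Z$. The orbit of a coordinate circle converges to $\{e\}$, so $T$ does not act distally on $\spg$. Let $B$ be a closed connected subgroup and let $B_n$ be its projection to the coordinates in $[-n,n]$. The product of the translates of $B_n$ by multiples of $2n+1$ is a periodic point of $\spg$, by Lemma \ref{spaces}\,(2). These products converge to $B$ as $n\to\infty$. Thus periodic points are dense in $\spg$, and no point is wandering.
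\end{example}

\begin{example}\label{ex-primes}
With $p$ running over the primes, let
$$
G=\Bigl\{(a_p,b_p)_p\in\prod_p\F_p^2\ \Big|\ b_p=0\mbox{ for almost all }p\Bigr\},
$$
where $U=\prod_p(\F_p\times\{0\})$ is a compact open subgroup. Let $\sigma_p$ interchange $a_p$ and $b_p$ and fix all other coordinates. Let $\Hc$ be the group generated by all the $\sigma_p$.

We recall the primary decomposition of $\Sub_G$ (cf.\ \cite{Co}). For $x=(x_p)\in G$, the Chinese remainder theorem gives $\ol{\langle x\rangle}=\prod_p\langle x_p\rangle$. Hence a closed subgroup $L$ is determined by the groups $L_p=L\cap\F_p^2$, and $L_p$ is also the projection of $L$ to $\F_p^2$. For $v\in\F_p^2$, the set $\{L\mid v\in L_p\}$ is closed by the first description and open by the second. So $L\mapsto(L_p)_p$ embeds $\Sub_G$ in the product of the finite sets $\Sub_{\F_p^2}$.

The group $\Hc$ acts coordinatewise on this product. Its action on $\Sub_G$ is therefore equicontinuous, and in particular distal. However, if $x_p=(1,0)$ for all $p$, then the points $\sigma_p(x)$ lie in distinct cosets of $U$. So $\ol\Hc$ is not compact. Thus neither compact generation in Theorem \ref{general} nor the invariant open subgroup in Theorem \ref{subgp} can be dropped.
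\end{example}

Our results do not describe the distal actions on $\Sub_G$ of groups $\Hc$ which are not compactly generated and preserve no open almost connected subgroup. We have not determined whether all such actions are equicontinuous, as the one in Example \ref{ex-primes} is.

\end{document}
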